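\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ON}{\operatorname{ON}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Util}{\operatorname{Util}}
\newcommand{\lev}{\operatorname{lev}}

\title{A Tight Prophet Inequality for Bounded-Length Paths in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online sale of the edges of a tree to buyers who each want a fixed path of at most $L$ edges and whose values are drawn independently from known distributions. With one copy of every edge, we prove that the optimal competitive ratio is $\Theta(L^{2/3})$. This closes the gap between the $\Omega(\sqrt{L/\log L})$ lower bound of Chawla, Miller, and Teng (SODA 2019) and the known $O(L)$ upper bounds, improving both polynomially. The lower bound applies to every online algorithm, and the upper bound is attained by static anonymous bundle prices. For bundles consisting of $b$ downward paths from a common vertex, the optimal exponent is $b/(b+1)$.

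A second copy of every edge changes the answer exponentially. For supply $B\ge2$ we obtain ratio $O(1+(\log L)/B)$, which improves the previous $O(L^{1/B})$ and is optimal within a factor $O(\log\log L)$. With two copies, a logarithmic guarantee also holds for connected bundles in graphs of bounded treewidth.
\end{abstract}

\section{Introduction}

A prophet inequality bounds the welfare that a seller loses by answering buyers as they arrive, knowing only the distributions of the values still to come. For one item the loss is a factor of $2$~\cite{KS77,SC84}. It grows when buyers need several items at once. For fixed bundles of at most $d$ items, Correa et al.~\cite{CCFPW22} achieve ratio $d+1$, and Fotakis, Platanos, and Tolias~\cite{FPT26} show that $\Omega(d/\log d)$ is unavoidable. In applications, however, bundles usually have structure. In bandwidth allocation, the items are the links of a network and every bundle is a path.

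Chawla, Miller, and Teng~\cite{CMT19} studied this problem on lines and trees. For intervals of length at most $L$ on a line, they give an $O(\log L/\log\log L)$-competitive pricing, matching a lower bound of Im and Wang~\cite{IW11}. For paths of length at most $L$ in a tree, they prove a lower bound of $\Omega(\sqrt{L/\log L})$. They therefore state their guarantee for trees, $O(\log H)$, in terms of the ratio $H$ between the largest and the smallest positive value.

For unrestricted values, the best upper bound in terms of $L$ has remained, to our knowledge, the bound $L+1$ for arbitrary bundles, which makes no use of the tree. The optimal exponent could thus have been anywhere between $1/2$ and $1$. We show that it is $2/3$.

Let $\Gap(I)$ denote the expected offline optimum of an instance $I$ divided by the best expected welfare of a randomized online algorithm. The \emph{supply} of an instance is the number of copies of each item.

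\begin{theorem}\label{thm:paths}
Let $L\ge2$. Every instance of supply one whose bundles are paths of at most $L$ edges in a tree has an $O(L^{2/3})$-competitive static anonymous bundle pricing. Conversely, there is such an instance $I$, in which every path has exactly $L$ edges, with
\[
 \Gap(I)\ge \tfrac1{10}\,L^{2/3}.
\]
\end{theorem}

The exponent reflects the fact that a path has two ends. In a rooted tree, call a set of edges a \emph{$(b,L)$-bundle} if it is a union of at most $b$ downward paths, its \emph{arms}, which start at a common vertex and have at most $L$ edges each. A path of at most $L$ edges is a $(2,L)$-bundle for every choice of the root. We determine the exponent for every number of arms.

\begin{theorem}\label{thm:arms}
Let $b,L\ge1$ be integers. Every instance of supply one whose bundles are $(b,L)$-bundles has a static anonymous bundle pricing with competitive ratio at most $64\,b\,4^{b}L^{b/(b+1)}$. Conversely, there is such an instance $I$ with
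\[
 \Gap(I)\ge\tfrac17\,L^{b/(b+1)}.
\]
\end{theorem}

In particular, the optimal ratio is $\Theta(\sqrt L)$ when all paths run towards the root.

\paragraph{Multiple copies.}
For supply $B$, the best bound in terms of $L$ was the $O(L^{1/B})$ guarantee for arbitrary bundles of Fotakis, Platanos, and Tolias~\cite{FPT25}. We show that on trees the polynomial dependence on $L$ occurs only at supply one.

\begin{theorem}\label{thm:copies}
Let $B,L\ge2$. Every instance of supply $B$ whose bundles are paths of at most $L$ edges in a tree has a static anonymous bundle pricing with competitive ratio
\[
 O\Bigl(1+\frac{\log L}{B}\Bigr).
\]
\end{theorem}

Already on a line, every online algorithm has ratio $\Omega(\log L/(B\log\log L))$~\cite{CMT19}. Theorem~\ref{thm:copies} is therefore optimal within a factor $O(\log\log L)$, and it gives a constant ratio once $B\ge\log L$. The same contrast between one and two copies holds beyond trees, when the items are vertices.

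\begin{theorem}\label{thm:treewidth}
Let $\tau\ge1$ and $d\ge2$. Suppose that the items are the vertices of a graph of treewidth at most $\tau$, and that every bundle is a connected set of at most $d$ vertices. With supply two, there is an $O(\tau\log(\tau d))$-competitive static anonymous bundle pricing. With supply one, there are instances with $\Gap(I)=\Omega(d/\log d)$ even when the graph is a tree.
\end{theorem}

The last statement shows that the $\Omega(d/\log d)$ bound of~\cite{FPT26} holds even for subtrees of a tree.

\subsection{Other related work}

\paragraph{Posted prices and conflict graphs.}
Feldman, Gravin, and Lucier~\cite{FGL15} and D\"utting et al.~\cite{DFKL17} analyze posted prices by splitting welfare into revenue and utility. G\"obel et al.~\cite{GHKSV14} and Baek and Ma~\cite{BM19} study online selection under a conflict graph. Our Lemma~\ref{lem:pricing} is a routine instance of this approach. The new work lies in choosing the buyers and copies to which it is applied.

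\paragraph{Layered lower bounds.}
Rubinstein and Singla~\cite{RS26} formulate the \emph{big-decisions-first} principle, according to which an algorithm suffers when small values arrive before large ones. Zhang~\cite{Zha26} gives tight bounds for general downward-closed constraints. Our hard instance is modeled on the layered tree instance of~\cite[Theorem~4.3]{CMT19}, which is analyzed there by a charging argument. We instead follow the method of~\cite{FPT26}: count the bundles that are still free when a layer begins, and telescope a potential over the layers. The product structure of~\cite{FPT26} and its exponential potential are not available in a tree, so we use a different potential.

\paragraph{Call control on trees.}
For worst-case request sequences, Awerbuch, Bartal, Fiat, and Ros\'en~\cite{ABFR94} classify paths by the levels of a recursive separator decomposition. Awerbuch, Gawlick, Leighton, and Rabani~\cite{AGLR94} use random roadblocks to protect later requests. Our upper bounds use relatives of both ideas. We also group paths into sets of constant weight, in the spirit of~\cite{CMS07,CMT19}.

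\subsection{Technical overview}

Our hard instance has $h=\Theta(L)$ layers. A buyer wants $b$ arms leading from one vertex down to $b$ leaves. Deep buyers have small values and arrive first, whereas the prophet serves the layers from the top and collects $\Omega(1)$ from each.

Suppose that a fraction $f$ of the leaves below a vertex can still be reached from it. All $b$ arms must be free, so an online algorithm makes a sale at this vertex with probability $a\le f^b$. A sale cuts these leaves off from all later buyers, at an expected cost of $af\ge a^{1+1/b}$. The total cost is at most one. Hence the expected rewards $y_j$ of the layers satisfy
\[
 \sum_j y_j^{1+1/b}\le1,
 \qquad\text{and so}\qquad
 \sum_j y_j\le h^{1/(b+1)}.
\]

The matching pricing reserves subtrees in advance. Call every $\ell$-th level of edges a level of \emph{gates}, and mark each gate with probability $q$. A bundle is offered only if it crosses its first level of gates at marked edges and has no marked gate within distance $L$ above it. This happens with probability $\Omega(q^b)$ as long as $qL/\ell$ is small. Two offered bundles can then collide only if they collide within their first $\ell$ levels, so each of them meets a constant fractional weight of the others when $\ell q^b\le1$. Balancing the two conditions gives $q=\Theta(L^{-1/(b+1)})$.

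\paragraph{Multiple copies.}
A centroid decomposition of a tree with $N$ edges has $O(\log N)$ levels, and we need a bound that depends on $L$ alone. We choose each separator to halve a weight in which bundles cut earlier count exponentially more. As a result, an item carries very little load from bundles that were first cut $k=O(\log (BL))$ or more levels above it. One spare copy absorbs all of this load. On the other copies, bundles whose levels agree modulo $k$ collide only if they were cut by the same separator.

\section{Model, preliminaries, and notation}

An instance consists of a finite set $M$ of items, with $B$ copies of each, and finitely many buyers who arrive in a fixed order. Buyer $i$ has a known nonempty bundle $S_i\subseteq M$. It has value $V_i\ge0$ for receiving a copy of every item of $S_i$, and value zero otherwise. The values are independent and have known distributions with finite means.

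A set of buyers is \emph{feasible} if no item lies in more than $B$ of their bundles, and $\OPT$ is the largest total value of a feasible set. An online algorithm sees $V_i$ when buyer $i$ arrives and must then accept or reject $i$, keeping its accepted set feasible. We write $\ON(I)$ for the supremum of the expected welfare of such algorithms, so that $\Gap(I)=\E[\OPT]/\ON(I)$.

A \emph{static anonymous bundle pricing} is a menu fixed before any arrival. Each entry is a set of specific copies together with a nonnegative price. Entries may overlap, and an entry is \emph{available} as long as none of its copies has been sold. An arriving buyer purchases a utility-maximizing collection, possibly empty, of disjoint available entries. The pricing is \emph{$\rho$-competitive} if its expected welfare is at least $\E[\OPT]/\rho$ for every fixed arrival order. Such a pricing defines an online algorithm, so it certifies $\Gap(I)\le\rho$.

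Fix an optimal feasible set $O$ as a function of the values, and put
\[
 x_i=\Pr[i\in O],\qquad w_i=\E[V_i\mathbf 1_{i\in O}].
\]
We call $x_i\le1$ the \emph{weight} of buyer $i$, and write $x(A)$ and $w(A)$ for sums over a set $A$ of buyers. Then
\begin{equation}\label{eq:load}
 \sum_i w_i=\E[\OPT],
 \qquad
 \sum_{i:\,e\in S_i}x_i\le B\quad\text{for every }e\in M.
\end{equation}

A \emph{plan} is a set $A$ of buyers together with, for each $i\in A$, a set $T_i$ consisting of one copy of each item of $S_i$. Let $N(i)=\{j\in A:T_j\cap T_i\ne\varnothing\}$, which contains $i$. The \emph{congestion} of the plan is $\max_{i\in A}x(N(i))$.

\begin{lemma}\label{lem:pricing}
If a plan has congestion at most $D$, where $D\ge1$, then some static anonymous bundle pricing has expected welfare at least $w(A)/(4D)$ in every arrival order.
\end{lemma}

\begin{proof}
For each $i\in A$, offer $T_i$ at price $p_i=w(N(i))/(2D)$. Since $j\in N(i)$ if and only if $i\in N(j)$,
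\[
 \sum_{i\in A}x_ip_i=\frac1{2D}\sum_{j\in A}w_j\,x(N(j))\le\frac{w(A)}2.
\]
Let $\pi_i$ be the probability that $T_i$ is unavailable when $i$ arrives. This event is independent of $V_i$. Also $\E[(V_i-p_i)^+]\ge\E[(V_i-p_i)\mathbf 1_{i\in O}]=w_i-p_ix_i$. Thus the expected utility of $i$ is at least
\[
 (1-\pi_i)(w_i-p_ix_i)\ge w_i-p_ix_i-\pi_iw_i.
\]
Let $\Rev$ and $\Util$ be the expected revenue and the expected total utility. If $T_i$ is unavailable, then some entry $j\in N(i)$ has been sold, so
\[
 \sum_{i\in A}\pi_iw_i\le\sum_{j\in A}\Pr[\text{entry $j$ is sold}]\,w(N(j))=2D\Rev.
\]
All utilities are nonnegative. Summing over $i\in A$ therefore gives $\Util+2D\Rev\ge w(A)/2$. The expected welfare is $\Util+\Rev\ge(\Util+2D\Rev)/(2D)\ge w(A)/(4D)$.
\end{proof}

\section{Proofs of our main results}\label{sec:main}

This section proves Theorems~\ref{thm:paths} and~\ref{thm:arms}, and the supply is one throughout. Fix integers $b,h\ge1$ and put $K=3b$. We first build an instance $I_{b,h}$ with online value at most $h^{1/(b+1)}$ and expected optimum at least $3h/10$. We then give the matching pricing.

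\subsection{Construction}

The tree has \emph{anchors} on levels $0,\ldots,h-1$, and its root is the only anchor of level $0$. Every anchor has $b$ children, called its \emph{hubs}. For $j<h-1$, each hub of a level-$j$ anchor has three children, which are anchors of level $j+1$. The hubs of the anchors of level $h-1$ are the leaves. There are thus $K^j$ anchors of level $j$, and each of their hubs has $n_j=K^{h-1-j}$ leaves in its subtree.

For every level-$j$ anchor $v$ and every choice of one leaf in the subtree of each of its $b$ hubs, create one buyer. Its bundle is the union of the paths from $v$ to these $b$ leaves. Independently of all other buyers, it is \emph{active} with probability $n_j^{-b}$. Its value is $K^{-j}$ if it is active and zero otherwise. The buyers at the anchors of level $j$ form \emph{layer $j$}. The layers arrive in the order $h-1,\ldots,0$, each in some fixed order.

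Every bundle is a $(b,2h-1)$-bundle. Each of the $n_j^b$ buyers at $v$ needs all the edges from $v$ to its hubs, so at most one of them can be served. An edge is \emph{free} if no accepted buyer uses it.

\subsection{Online value}

\begin{lemma}\label{lem:online}
We have $\ON(I_{b,h})\le h^{1/(b+1)}$.
\end{lemma}

\begin{proof}
Fix a randomized online algorithm. Let $\mathcal H_j$ consist of its random seed and the values of the layers that precede layer $j$. For a level-$j$ anchor $v$, let $f_{v,s}$ be the fraction of the leaves in the subtree of its $s$-th hub whose path to $v$ is entirely free when layer $j$ begins. Put $f_v=\frac1b\sum_s f_{v,s}$. These quantities are determined by $\mathcal H_j$.

Let $Z_v$ indicate that the algorithm accepts an active buyer at $v$, and put $a_v=\E[Z_v\mid\mathcal H_j]$. Exactly $n_j^b\prod_s f_{v,s}$ buyers at $v$ have a free bundle when the layer begins, and no other buyer at $v$ can be accepted. Each of them is active with probability $n_j^{-b}$, independently of $\mathcal H_j$. By the AM--GM inequality,
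\begin{equation}\label{eq:avail}
 a_v\le\prod_{s=1}^b f_{v,s}\le f_v^{\,b}.
\end{equation}

In the rest of the proof, sums over $v$ range over the anchors of level $j$. The expected reward from layer $j$ is $y_j=\E[K^{-j}\sum_v a_v]$. Define
\[
 F_j=K^{-j}\sum_v f_v\quad(0\le j\le h-1),\qquad F_{-1}=0.
\]
So $F_j$ is the fraction of all leaves whose path to their level-$j$ anchor is free when layer $j$ begins, and $F_{h-1}=1$. For $j\ge1$, a leaf counted by $F_{j-1}$ is also counted by $F_j$. Moreover, its level-$j$ anchor $v$ has $Z_v=0$, because an acceptance at $v$ occupies all the edges from $v$ to its hubs. Hence
\[
 F_j-F_{j-1}\ge K^{-j}\sum_v Z_vf_v.
\]
This also holds for $j=0$, since $Z_v\le1$. Taking expectations, and using~\eqref{eq:avail} followed by Jensen's inequality, we get
\[
 \E[F_j-F_{j-1}]
 \ge\E\Bigl[K^{-j}\sum_v a_vf_v\Bigr]
 \ge\E\Bigl[K^{-j}\sum_v a_v^{1+1/b}\Bigr]
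 \ge y_j^{1+1/b}.
\]
The left-hand sides sum to one. H\"older's inequality now gives
\[
 \sum_{j=0}^{h-1}y_j\le h^{1/(b+1)}\Bigl(\sum_{j=0}^{h-1}y_j^{1+1/b}\Bigr)^{b/(b+1)}\le h^{1/(b+1)}.\qedhere
\]
\end{proof}

\subsection{Value of the optimal solution}

\begin{lemma}\label{lem:offline}
The instance $I_{b,h}$ has $\E[\OPT]\ge 3h/10$.
\end{lemma}

\begin{proof}
Go through the layers in the order $0,\ldots,h-1$. Call a level-$j$ anchor \emph{clean} if no bundle selected from a layer $i<j$ passes through it. At each clean anchor, select an active buyer if there is one. No earlier selection uses an edge below a clean anchor, and distinct anchors of one level have disjoint subtrees. The selected set is therefore feasible.

At most $K^i$ buyers are selected from layer $i$. For $i<j$, each of their $b$ arms passes through exactly one anchor of level $j$. The number of level-$j$ anchors that are not clean is thus at most
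\[
 b\sum_{i<j}K^i\le\frac{b}{3b-1}\,K^j\le\frac{K^j}2.
\]
Which anchors are clean does not depend on the values of layer $j$. Each anchor has an active buyer with probability $1-(1-n_j^{-b})^{n_j^b}\ge1-1/e$. So every layer contributes at least $(1-1/e)/2\ge3/10$ in expectation.
\end{proof}

Lemmas~\ref{lem:online} and~\ref{lem:offline} give
\begin{equation}\label{eq:gap}
 \Gap(I_{b,h})\ge\tfrac3{10}\,h^{b/(b+1)}.
\end{equation}

\subsection{A matching pricing}

\begin{lemma}\label{lem:gates}
Suppose that all bundles are $(b,L)$-bundles, and put $R=L^{1/(b+1)}$. There is a plan of congestion at most $4b$ with $w(A)\ge\frac14(4R)^{-b}\,\E[\OPT]$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil R^b\rceil$ and $q=1/(4R)$. Since $R\ge1$,
\begin{equation}\label{eq:params}
 q\lceil L/\ell\rceil\le q\lceil R\rceil\le\tfrac12,
 \qquad
 \ell q^b\le2\cdot4^{-b}\le1.
\end{equation}
The \emph{depth} of an edge is the distance from the root to its lower endpoint. A \emph{gate} is an edge whose depth is a multiple of $\ell$. The \emph{top} of $S_i$ is the common starting vertex of its arms. Let $t_i$ be its distance from the root, and let $g_i$ be the least multiple of $\ell$ greater than $t_i$. We associate three sets with buyer $i$.
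\begin{itemize}
\item The \emph{head} $\widehat S_i$ consists of the edges of $S_i$ of depth at most $g_i$. It has at most $b\ell$ edges.
\item The set $G_i$ consists of the edges of $S_i$ of depth exactly $g_i$. It has at most $b$ edges, all of them gates.
\item The set $U_i$ consists of the gates on the path from the root to the top of $S_i$ whose depth exceeds $t_i-L$. It has at most $\lceil L/\ell\rceil$ edges, all of depth at most $t_i$.
\end{itemize}
Mark each gate with probability $q$, and give each buyer $i$ a coin that succeeds with probability $q^{b-|G_i|}$, all independently. Call $i$ \emph{eligible} if its coin succeeds, all of $G_i$ is marked, and no edge of $U_i$ is marked. By~\eqref{eq:params}, this has probability at least $q^b/2$.

We claim that if $i$ and $j$ are eligible and their bundles share an edge $e$, then $g_i=g_j$ and their heads intersect. Both tops lie on the path from the root to $e$. Suppose that $g_i<g_j$. Then $t_i<g_i\le t_j$, so the edge $\gamma$ of depth $g_i$ on this path lies between the two tops. It belongs to $G_i$ and is therefore marked. The depth of $e$ is greater than $t_j$ and at most $t_i+L$, so $g_i>t_i>t_j-L$. Thus $\gamma\in U_j$, which contradicts the eligibility of $j$. By symmetry, $g_i=g_j$. If $e$ has depth at most $g_i$, it lies in both heads. Otherwise the edge of depth $g_i$ above $e$ does. This proves the claim.

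Let $c_i$ be the total weight of the eligible buyers whose bundles meet $S_i$, and condition on $i$ being eligible. By~\eqref{eq:load}, buyer $i$ and the buyers whose bundles meet $G_i$ have total weight at most $\max\{1,|G_i|\}\le b$. By the claim, every other buyer $j$ that can contribute to $c_i$ has $g_j=g_i$ and has a bundle that meets $\widehat S_i$. These buyers have total weight at most $b\ell$.

For each such $j$, the set $G_j$ is disjoint from $G_i$. It is also disjoint from $U_i$, because its edges have depth $g_i>t_i$. The conditioning therefore affects neither the marks on $G_j$ nor the coin of $j$, and $j$ is eligible with conditional probability at most $q^b$. Consequently,
\[
 \E[c_i\mid i\text{ is eligible}]\le b+b\ell q^b\le2b.
\]

Let $A$ be the set of eligible buyers with $c_i\le4b$. By Markov's inequality, $\Pr[i\in A]\ge q^b/4$ for every $i$. So some outcome of the marks and coins has $w(A)\ge q^b\,\E[\OPT]/4$. Taking $T_i=S_i$ for $i\in A$ gives a plan of congestion at most $4b$.
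\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arms}]
Lemmas~\ref{lem:pricing} and~\ref{lem:gates} give a pricing with ratio at most $64b(4R)^b=64\,b\,4^bL^{b/(b+1)}$. For the lower bound, take $h=\lceil L/2\rceil$, so that $2h-1\le L$. By~\eqref{eq:gap}, $\Gap(I_{b,h})\ge\frac3{20}L^{b/(b+1)}\ge\frac17L^{b/(b+1)}$.
\end{proof}

\subsection{Paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The upper bound is the case $b=2$ of Theorem~\ref{thm:arms}. For the lower bound, take $h=\lfloor(L+2)/4\rfloor\ge L/5$. The two arms of a bundle in $I_{2,h}$ leave their anchor through different hubs. So every bundle is a path with at most $4h-2\le L$ edges, and~\eqref{eq:gap} gives
\[
 \Gap(I_{2,h})\ge\tfrac3{10}(L/5)^{2/3}\ge\tfrac1{10}L^{2/3}.
\]
To equalize the lengths, attach a pendant path of $L$ new edges to every leaf. Extend each bundle at one of its ends, along the pendant path there, until it has exactly $L$ edges. Two bundles that share a new edge already shared the old edge at that leaf. The feasible sets, and hence the gap, are unchanged.
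\end{proof}

\section{Multiple copies}

We now prove Theorems~\ref{thm:copies} and~\ref{thm:treewidth}. Both rely on one recursive decomposition of the items. Throughout, $\Gamma$ is a graph whose vertices are the items, and every bundle is a connected set of at most $d$ vertices of $\Gamma$. For paths in a tree, $\Gamma$ is the line graph of the tree and $d=L$.

\subsection{Preliminaries}

Call $\Gamma$ \emph{$\sigma$-separable} if the following holds for every nonempty connected set $C$ of its vertices and every function $\varphi:C\to[0,\infty)$. There is a nonempty \emph{separator} $X\subseteq C$ such that each component $C'$ of $\Gamma[C\setminus X]$ satisfies $\varphi(C')\le\varphi(C)/2$ and has at most $\sigma$ neighbors in $X$. Here $\varphi(C')=\sum_{e\in C'}\varphi(e)$.

\begin{lemma}\label{lem:separable}
A graph of treewidth at most $\tau$ is $(\tau+1)$-separable, with separators of size at most $\tau+1$. The line graph of a tree is $1$-separable, and each separator can be taken to consist of the edges of $C$ at a single vertex, its \emph{center}.
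\end{lemma}

\begin{proof}
A graph of treewidth at most $\tau$ with nonnegative vertex weights has a set of at most $\tau+1$ vertices whose removal leaves components of at most half the total weight; see~\cite[Chapter~7]{Cyg15}. Apply this to $\Gamma[C]$. If the resulting set is empty, replace it by any single vertex of $C$.

In the line graph of a tree, $C$ is the edge set of a subtree. Delete the edges of $C$ at a vertex $v$ of this subtree. Each remaining component consists of the edges beyond some neighbor $u$ of $v$, and its only deleted neighbor is $uv$. If such a component has weight greater than $\varphi(C)/2$, draw an arrow from $v$ to $u$. A tree has fewer edges than vertices, so if every vertex had an arrow, some edge would carry arrows in both directions. This would give two disjoint sets of weight greater than $\varphi(C)/2$. Hence some vertex has no arrow, and it serves as the center.
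\end{proof}

\subsection{Constructing the levels}

Let $\Gamma$ be $\sigma$-separable. The \emph{pieces} of depth $0$ are its components. In a piece $C$ of depth $t$ we choose a separator $X_C$ and give its items \emph{level} $t$. The components of $\Gamma[C\setminus X_C]$ become pieces of depth $t+1$. Every item $e$ eventually receives a level $\lev(e)$.

For a buyer $i$, put $\lev(i)=\min_{e\in S_i}\lev(e)$. The bundle $S_i$ is connected and avoids all separators of depth less than $\lev(i)$. It therefore lies in a single piece $C_i$ of depth $\lev(i)$, and it meets $X_{C_i}$.

It remains to specify the separators. In a piece $C$ of depth $t$, we choose $X_C$ for the function
\[
 \varphi_C(e)=\sum_{i:\ e\in S_i,\ \lev(i)<t}x_i\,(3/2)^{t-\lev(i)}\qquad(e\in C).
\]
This function depends only on separators of depth less than $t$, so the recursion is well defined.

\begin{lemma}\label{lem:potential}
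Every piece $C$ satisfies $\varphi_C(C)\le6\sigma Bd$.
\end{lemma}

\begin{proof}
We use induction on the depth. At depth $0$ the function vanishes. Let $C$ have depth $t$, and let $C'$ be a component of $\Gamma[C\setminus X_C]$. By definition,
\[
 \varphi_{C'}(C')=\frac32\Bigl(\varphi_C(C')+\sum_{i:\,\lev(i)=t}x_i\,|S_i\cap C'|\Bigr).
\]
A bundle of level $t$ that meets $C'$ lies in $C$ and meets $X_C$. Being connected, it contains one of the at most $\sigma$ neighbors of $C'$ in $X_C$. By~\eqref{eq:load}, the sum above is at most $\sigma Bd$. Since $\varphi_C(C')\le\varphi_C(C)/2\le3\sigma Bd$, we obtain $\varphi_{C'}(C')\le\frac32\cdot4\sigma Bd=6\sigma Bd$.
\end{proof}

\subsection{Choice of parameters}

Put
\[
 k=\bigl\lceil\log_{3/2}(6\sigma Bd^2)\bigr\rceil.
\]
An item $e\in S_i$ is \emph{near} for $i$ if $\lev(e)<\lev(i)+k$, and \emph{far} for $i$ otherwise. The \emph{class} of $i$ is $\lev(i)$ modulo $k$.

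\begin{lemma}\label{lem:nearfar}
\textup{(a)} For each buyer $i$, the buyers for which some item of $S_i$ is far have total weight at most $1$.

\textup{(b)} If $i$ and $j$ have the same class and some item is near for both, then $\lev(i)=\lev(j)$ and $C_i=C_j$.
\end{lemma}

\begin{proof}
For (a), fix an item $e$, and let $C$ be the piece with $e\in X_C$. Each buyer $j$ for which $e$ is far contributes at least $x_j(3/2)^k$ to $\varphi_C(e)$. By Lemma~\ref{lem:potential}, these buyers have total weight at most $6\sigma Bd\,(2/3)^k\le1/d$. Now sum over the at most $d$ items of $S_i$.

For (b), let $e$ be near for both buyers. Their levels lie among the $k$ consecutive integers ending at $\lev(e)$ and are congruent modulo $k$, so they are equal. The pieces $C_i$ and $C_j$ then have the same depth and both contain $e$, so they coincide.
\end{proof}

\subsection{From levels to prices}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
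Here $\sigma=1$ and $d=L$. Put $m=\min\{k,\max\{1,\lfloor B/4\rfloor\}\}$. Let $A$ be the union of the $m$ classes with the largest values of $w$, so that $w(A)\ge(m/k)\,\E[\OPT]$. We construct a plan for $A$ of congestion at most $11$.

For $i\in A$, the path $S_i$ contains the center of $X_{C_i}$. This vertex splits it into one or two \emph{legs}, each starting with an edge of $X_{C_i}$. Give each leg the weight of its buyer. For a piece $C$ and an edge $f\in X_C$, let the \emph{group} of $(C,f)$ consist of the legs that start with $f$ and belong to buyers $i\in A$ with $C_i=C$. By~\eqref{eq:load}, every group has weight at most $B$.

To order a group, root the tree at the center of $X_C$ and list the legs by the position of their last vertices in a depth-first preorder. The legs of the group that contain any given edge are then consecutive. Put each leg in the \emph{pack} of its group numbered $\lfloor s/4\rfloor$, where $s$ is the total weight of the legs listed before it. Every leg has weight at most one, so every pack has weight at most $5$. A set of consecutive legs of total weight $y$ meets at most $y/4+2$ packs. If $B\le3$, every group is a single pack.

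Fix an edge $e$. Say that a pack \emph{needs} $e$ if it has a leg that contains $e$ and $e$ is near for the buyer of that leg. Consider the buyers of one selected class for which $e$ is near. By Lemma~\ref{lem:nearfar}(b), they have the same level and the same piece. Their legs through $e$ start at the same center, and hence with the same edge, so they lie in one group. All buyers of that group have the same level, so these are exactly the legs of the group that contain $e$. In particular, they are consecutive.

If $B\le3$, then $m=1$, and at most one pack needs $e$. If $B\ge4$, we sum over the $m\le B/4$ selected classes and use~\eqref{eq:load}. The number of packs that need $e$ is then at most
\[
 \frac B4+2m\le\frac{3B}4\le B-1.
\]
In both cases we can give the packs that need $e$ distinct copies of $e$, chosen among the copies $1,\ldots,B-1$.

Define $T_i$ as follows. For a near edge $e\in S_i$, take the copy given to the pack of the leg of $i$ that contains $e$. For a far edge, take copy $B$. The buyers that share a copy numbered $B$ with $i$ have total weight at most $1$, by Lemma~\ref{lem:nearfar}(a). Any other buyer in $N(i)$ has a leg in one of the at most two packs of $i$. The congestion is therefore at most $1+2\cdot5=11$.

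By Lemma~\ref{lem:pricing}, there is a pricing with ratio at most $44k/m\le44\max\{1,8k/B\}$. Since $k=O(\log B+\log L)$, this is $O(1+(\log L)/B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
Suppose first that $B=2$, and take $\sigma=\tau+1$. Let $A$ be a class with $w(A)\ge\E[\OPT]/k$. For $i\in A$, let $T_i$ consist of the first copy of each near item and the second copy of each far item.

By Lemma~\ref{lem:nearfar}(a), the buyers that share a second copy with $i$ have total weight at most $1$. By Lemma~\ref{lem:nearfar}(b), every buyer that shares a first copy with $i$ has a bundle that meets $X_{C_i}$. This separator has at most $\tau+1$ items, so these buyers have total weight at most $2(\tau+1)$. Lemma~\ref{lem:pricing} gives ratio at most $4k(2\tau+3)=O(\tau\log(\tau d))$.

For supply one, we may assume that $d$ is large. Take $I_{b,h}$ with $b=\lceil\log_2d\rceil$ and $h=\lfloor d/(2b)\rfloor$, and replace each bundle by its set of vertices. This set is connected and has at most $1+b(2h-1)\le d$ elements.

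Suppose that two bundles share a vertex, and let $v$ be the lower of their two anchors. Both bundles contain $v$, and each contains an edge from $v$ to one of its hubs. A bundle anchored at $v$ contains all of these edges, so the two bundles share an edge. Thus vertex-disjointness and edge-disjointness agree on this instance, and the gap is unchanged. Since $h^{1/(b+1)}\le2$, inequality~\eqref{eq:gap} gives a gap of at least $3h/20=\Omega(d/\log d)$.
\end{proof}

\section{Conclusion}

With one copy of each edge, the optimal competitive ratio for paths of length at most $L$ in a tree is $\Theta(L^{2/3})$, and static anonymous bundle prices attain it. The exponent is determined by the number of arms of a bundle, and it tends to one as that number grows.

With at least two copies, the ratio is at most logarithmic in $L$. For this case we have not determined the exact order: for constant $B\ge2$, it lies between $\log L/\log\log L$ and $\log L$. Our upper bounds also assume that all items have the same supply, and it would be interesting to extend them to unequal supplies.

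\section*{AI Methodology}
The results and the text of this manuscript were produced by an AI model. The proofs have not been independently refereed.

\end{document}
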